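\documentclass[12pt]{amsart}
\usepackage{amssymb,amsrefs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[A horoball and Anton's theorem]
{A horoball and Anton's theorem at the prime 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof by hand of Anton's theorem that the second
mod $5$ homology of $SL_2(\mathbb Z[\frac15,\xi_5])$ vanishes. The
translates of a single horoball yield a presentation of this group,
and three identities among cyclotomic units show that its relations
lift to every central extension by a group of order $5$.
\end{abstract}
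\maketitle

\section{Introduction}

Let $\ell$ be a regular prime, $\xi_\ell$ a complex root of unity of
order $\ell$, and $R=\mathbb Z[\frac1\ell,\xi_\ell]$. A conjecture of
Quillen \cite{Quillen}*{p. 591} predicts that
$H^*(GL_n(R);\mathbb F_\ell)$ is a free module over the ring of Chern
classes. By \cite{HLS}, all the mod $\ell$ homology of $GL_n(R)$ would
then come from the diagonal matrices. This fails in large ranks for
$\ell=2$ \cite{Dwyer} and $\ell=3$ \cite{Anton99}. Anton \cite{Anton}
proposed a substitute for odd $\ell$, which asks that finitely many
\emph{\'etale obstruction classes} vanish in
$H_*(SL_2(R);\mathbb F_\ell)$. His main result
\cite{Anton}*{Theorem 1.1} settles degree two for $\ell=5$, and the
purpose of this article is to give a simpler proof of it:

\begin{theorem}\label{main1}
$H_2(SL_2(\mathbb Z[\frac15,\xi_5]);\mathbb F_5)=0$.
\end{theorem}

We also recover its consequence \cite{Anton}*{Theorem 1.2} for the
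general linear group:

\begin{theorem}\label{main2}
$H_2(GL_2(\mathbb Z[\frac15,\xi_5]);\mathbb F_5)\approx\mathbb F_5^4$,
and every class in this group comes from the diagonal matrices.
\end{theorem}

The argument in \cite{Anton} starts from the group $SE_2$ defined by
Cohn's relations \cite{Cohn}. It derives a finite presentation, which
for $\ell=5$ is entered into GAP with $11$ generators and $39$
relators, and evaluates Hopf's formula by machine rewriting. Finally it
identifies $SE_2$ with $SL_2(R)$ on the ground that $R$ is Euclidean.
That last step needs a further argument, since the map $SE_2\to SL_2$
is not injective for the Euclidean rings $\mathbb Z[\frac1p]$ with
$p\ge5$ prime; see \cite{HutchinsonGE}. The later treatments
\cites{Roberts,AR} rest on the same presentation and also use a
computer. The comparisons of $H_2(SL_2)$ with $K_2$ in
\cites{HutchinsonS,APRV} require a sufficiently large set of primes to
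be inverted, so they do not give Theorem \ref{main1}.

Our proof uses no computer, no $K$-theory, and no result of
\cite{Anton}. Apart from textbook facts on $\mathbb Z[\xi_5]$ and on
group homology, it quotes only Macbeath's general theorem on groups
acting on simply connected spaces. We apply that theorem to a horoball
which is large enough for its translates to cover the space, but so
small that a matrix moving it to meet itself has lower left entry of
norm less than $11$. Such an entry is zero or a unit of $R$. The
resulting relations are the same as over a field, and they are easy to
lift.

The ingredients have well known ancestors. Swan \cite{Swan} applied
Macbeath's theorem to $SL_2$ over imaginary quadratic integers, and our
height function is the analogue of Siegel's distance to a cusp of a
Hilbert modular group. The full reduction theory of binary Hermitian
forms over $\mathbb Q(\xi_5)$, which we do not need, is due to Yasaki
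\cite{Yasaki}. Lemma \ref{round} is a weak form of an estimate of
Lenstra \cite{Lenstra}. The idea of inverting a prime whose nonzero
residues are represented by units occurs in the work of Abe and Morita
\cite{AM}. The identities in \S\ref{lifts} belong to the calculus of
Steinberg \cite{Steinberg}, Moore \cite{Moore} and Matsumoto
\cite{Matsumoto}.

We collect the arithmetic in \S\ref{prelim}, prove the presentation in
\S\ref{geometric}, and lift it in \S\ref{central}, where Theorems
\ref{main1} and \ref{main2} appear as Corollaries \ref{cor1} and
\ref{cor2}.

\section{Cyclotomic preliminaries}\label{prelim}

\begin{notation}
From now on $\xi:=e^{2\pi i/5}$, $\mathcal O:=\mathbb Z[\xi]$,
$R:=\mathcal O[\frac15]$, and
$$
G:=SL_2(R),\qquad \Gamma:=SL_2(\mathcal O).
$$
We write $B$ for the upper triangular subgroup of $G$. If $a$ is an
element of $\mathbb Q(\xi)$, or a matrix over it, then $a_j$ denotes
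its image under $\xi\mapsto\xi^j$ for $j=1,2$. The norm of an element
$a$ is $N(a)=|a_1a_2|^2$.
\end{notation}

\subsection{The units}
Put $\epsilon:=\xi+\xi^{-1}$ and
$\delta:=\xi^2-\xi^{-2}=\xi^2(1-\xi)$. Then $\epsilon_1=\phi^{-1}$ and
$\epsilon_2=-\phi$, where $\phi=(1+\sqrt5)/2$ is the fundamental unit
of $\mathbb Q(\sqrt5)$. By \cite{Washington}*{Chapter 1} we have
$5\mathcal O=\delta^4\mathcal O$ and
$\mathcal O/\delta\mathcal O=\mathbb F_5$, and each unit of
$\mathcal O$ is a power of $\xi$ times a real unit. Hence
\begin{equation}\label{units}
R^\times=\langle-\xi\rangle\times\langle\epsilon\rangle\times
\langle\delta\rangle\approx\mathbb Z/10\times\mathbb Z^2.
\end{equation}
Note that $\epsilon\equiv2\pmod\delta$ generates $\mathbb F_5^\times$.
Expanding in powers of $\xi$ gives
\begin{equation}\label{three}
\xi+\xi^{-2}\delta=1,\qquad -\xi^2+\xi\epsilon=1,\qquad
-\epsilon^2-\delta^2=1.
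\end{equation}

\begin{lemma}\label{eleven}
If $c\in\mathcal O$ and $0<N(c)<11$, then $c\in R^\times$.
\end{lemma}

\begin{proof}
Otherwise $c$ lies in a prime ideal $\mathfrak p\ne\delta\mathcal O$.
The image of $\xi$ in the field $\mathcal O/\mathfrak p$ has order $5$.
So $|\mathcal O/\mathfrak p|$ is a prime power congruent to $1$ mod
$5$, and $N(c)\ge|\mathcal O/\mathfrak p|\ge11$.
\end{proof}

\subsection{A rounding estimate}

\begin{lemma}\label{round}
For any $z_1,z_2\in\mathbb C$ there is $r\in\mathcal O$ such that
$$|z_1+r_1|^2+|z_2+r_2|^2\le\tfrac{25}{24}.$$
\end{lemma}

\begin{proof}
For $\lambda=(\lambda_0,\dots,\lambda_4)\in\mathbb R^5$ put
$L(\lambda):=(\sum\lambda_k\xi^k,\sum\lambda_k\xi^{2k})\in\mathbb C^2$.
Parseval's identity for $\mathbb Z/5$ reads
$$
2\|L(\lambda)\|^2=5\sum\lambda_k^2-\Big(\sum\lambda_k\Big)^2.
$$
Thus the kernel of $L$ is the line of constant vectors, and $L$ is
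onto. Choose $\lambda$ with $L(\lambda)=(z_1,z_2)$. The mean of
$\sum_k\operatorname{dist}(\lambda_k+\theta,\mathbb Z)^2$ over
$0\le\theta\le1$ is $\frac5{12}$, so there are a real $\theta$ and
integers $n_k$ with $\sum(\lambda_k+\theta+n_k)^2\le\frac5{12}$. For
$r=\sum n_k\xi^k$ the identity above gives the bound
$\frac52\cdot\frac5{12}=\frac{25}{24}$.
\end{proof}

In particular, for each $q\in\mathbb Q(\xi)$ there is $r\in\mathcal O$
with $N(q+r)\le(\frac{25}{48})^2<1$, so $\mathcal O$ is a principal
ideal domain. Therefore each line in $\mathbb Q(\xi)^2$ is spanned by
the first column of a matrix in $\Gamma$, and
\begin{equation}\label{GB}
G=\Gamma B.
\end{equation}

\section{A geometric approach}\label{geometric}

\subsection{The presentation}

\begin{definition}
Let $S\subset G$ be the set of matrices whose lower left entry is zero
or a unit of $R$. A map $s$ from $S$ to a group is
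\emph{multiplicative} if $s(gg')=s(g)s(g')$ whenever $g$, $g'$ and
$gg'$ all lie in $S$.
\end{definition}

Clearly $B\subset S=S^{-1}=BSB$.

\begin{theorem}\label{presentation}
The set $S$ generates $G$, and every multiplicative map from $S$ to a
group $E$ extends to a homomorphism $G\to E$.
\end{theorem}

We deduce this from three lemmas and the following classical result,
which is also proved in \cite{BH}*{Theorem I.8.10}.

\begin{theorem}[Macbeath \cite{Macbeath}]\label{macbeath}
Let a group $\Lambda$ act by homeomorphisms on a path connected, simply
connected space, and let $V$ be a path connected open subset whose
translates cover the space. Then $\Lambda$ is generated by
$\Sigma:=\{\gamma\in\Lambda:V\cap\gamma V\ne\emptyset\}$, with defining
relations $\gamma\cdot\gamma'=(\gamma\gamma')$ for those
$\gamma,\gamma'\in\Sigma$ such that
$V\cap\gamma V\cap\gamma\gamma'V\ne\emptyset$.
\end{theorem}

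\subsection{The horoball}
Let $\mathcal H$ be the space of pairs $Q=(Q_1,Q_2)$ of positive
definite Hermitian forms of determinant $1$ on $\mathbb C^2$. The group
$\Gamma$ acts on it by $(\gamma Q)_j=Q_j\circ\gamma_j^{-1}$. Completing
the square, we can write uniquely
$$
Q_j(p,q)=t_j|p+z_jq|^2+t_j^{-1}|q|^2,\qquad t_j>0,\ z_j\in\mathbb C.
$$
Define the \emph{height} $h(Q):=Q_1(1,0)Q_2(1,0)=t_1t_2$ and put
$$
V:=\{Q\in\mathcal H:h(Q)<\tfrac{16}5\},\qquad
\Sigma:=\{\gamma\in\Gamma:V\cap\gamma V\ne\emptyset\}.
$$
In the coordinates $\log t_j$, $z_j$ the space $\mathcal H$ is
$\mathbb R^6$ and $V$ is an open half-space. If $\gamma\in\Gamma$ has
first column $(a,c)$, then
\begin{equation}\label{height}
h(\gamma^{-1}Q)=\prod_{j=1}^2
\big(t_j|a_j+z_jc_j|^2+t_j^{-1}|c_j|^2\big).
\end{equation}

\begin{lemma}\label{cover}
The translates of $V$ under $\Gamma$ cover $\mathcal H$.
\end{lemma}

\begin{proof}
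Suppose that $h(Q)\ge\frac{16}5$. The matrix
$\operatorname{diag}(\epsilon,\epsilon^{-1})$ preserves $t_1t_2$ and
multiplies $t_1/t_2$ by $\phi^4$. After applying a power of it, we may
assume that $\phi^{-2}\le t_1/t_2\le\phi^2$. Since
$\phi^2+\phi^{-2}=3$, we get
$$
t_1^{-2}+t_2^{-2}=\frac{t_1/t_2+t_2/t_1}{h(Q)}\le\frac{15}{16}.
$$
Now choose $r$ as in Lemma \ref{round} and let
$\gamma=\left(\begin{smallmatrix}r&-1\\1&0\end{smallmatrix}\right)$.
By \eqref{height} and the inequality of arithmetic and geometric means,
$$
\frac{h(\gamma^{-1}Q)}{h(Q)}=\prod_{j=1}^2\big(|r_j+z_j|^2+t_j^{-2}\big)
\le\frac14\Big(\frac{25}{24}+\frac{15}{16}\Big)^2
=\Big(\frac{95}{96}\Big)^2.
$$
Hence finitely many such steps move $Q$ into $V$.
\end{proof}

\begin{lemma}\label{overlap}
The set $\Sigma$ is contained in $S$, and it contains every
$\gamma\in\Gamma$ whose lower left entry is zero or a unit of
$\mathcal O$.
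\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma$ have first column $(a,c)$. If
$Q\in V\cap\gamma V$, then \eqref{height} gives
$$N(c)\le h(Q)\,h(\gamma^{-1}Q)<(\tfrac{16}5)^2<11,$$
so $\gamma\in S$ by Lemma \ref{eleven}. If $c=0$, then $N(a)=1$ and
$\gamma V=V$. If $c\in\mathcal O^\times$, then the point $Q$ with
$t_j=1$ and $z_j=-a_j/c_j$ has $h(Q)=h(\gamma^{-1}Q)=1$, so it lies in
$V\cap\gamma V$.
\end{proof}

\subsection{Inverting the prime}

\begin{lemma}\label{integral}
The set $S\cap\Gamma$ generates $\Gamma$, and for each multiplicative
map $s:S\to E$ there is a homomorphism $\sigma:\Gamma\to E$ which
agrees with $s$ on $S\cap\Gamma$.
\end{lemma}

\begin{proof}
By Theorem \ref{macbeath} and the last two lemmas, $\Sigma\subset S$
generates $\Gamma$ and $s|_\Sigma$ extends to a homomorphism
$\sigma:\Gamma\to E$. Let $\gamma\in S\cap\Gamma$ have first column
$(a,c)$. If $c=0$, then $\gamma\in\Sigma$. Otherwise
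$c\mathcal O=\delta^n\mathcal O$, and we prove that
$\sigma(\gamma)=s(\gamma)$ by induction on $n$.

For $n=0$ we again have $\gamma\in\Sigma$. For $n>0$ the entry $a$ is
prime to $\delta$, so $a\equiv u\pmod\delta$ for some power $u$ of
$\epsilon$. Write $(a-u)/c=a'/c'$ with $a',c'\in\mathcal O$ coprime.
Then $c'$ divides $\delta^{n-1}$. Choose $\gamma'\in\Gamma$ with first
column $(a',c')$. The lower left entry of
$\gamma'':=(\gamma')^{-1}\gamma$ is $a'c-ac'=-uc'$. So the induction
hypothesis applies to both $\gamma'$ and $\gamma''$, and
$\sigma(\gamma)=s(\gamma')s(\gamma'')=s(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{presentation}]
By \eqref{GB} and Lemma \ref{integral}, $S$ generates $G$. Given $s$,
extend the homomorphism $\sigma$ of that lemma to a map on $G$ by
$$\sigma(\gamma b):=\sigma(\gamma)s(b),\qquad\gamma\in\Gamma,\ b\in B.$$
This is well defined, because $s|_B$ is a homomorphism which agrees
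with $\sigma$ on $\Gamma\cap B$. If $\gamma b\in S$, then
$\gamma\in S$ and $\sigma(\gamma b)=s(\gamma)s(b)=s(\gamma b)$. So
$\sigma$ extends $s$. By construction
$\sigma(\gamma g)=\sigma(\gamma)\sigma(g)$ for $\gamma\in\Gamma$ and
$g\in G$. Hence, for $g=\gamma b$ and $k\in S$,
$$
\sigma(gk)=\sigma(\gamma)\sigma(bk)=\sigma(\gamma)s(b)s(k)
=\sigma(g)\sigma(k).
$$
Since $S=S^{-1}$ generates $G$, the map $\sigma$ is a homomorphism.
\end{proof}

\section{Central extension calculations}\label{central}

Fix a central extension $1\to A\to E\to G\to1$ with $A$ of order $5$.
We shall construct a multiplicative section over $S$. Recall that if
$M\subset G$ is an abelian subgroup, then the commutator of lifts is an
alternating bimultiplicative pairing $M\times M\to A$, which is trivial
exactly when the preimage of $M$ in $E$ is abelian.

\subsection{The elementary matrices}\label{lifts}
For $a\in R$ and $u\in R^\times$ put
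\begin{gather*}
x(a):=\begin{pmatrix}1&a\\0&1\end{pmatrix},\quad
y(a):=\begin{pmatrix}1&0\\-a&1\end{pmatrix},\quad
d(u):=\begin{pmatrix}u&0\\0&1/u\end{pmatrix},\\
w(u):=x(u)y(1/u)x(u)=\begin{pmatrix}0&u\\-1/u&0\end{pmatrix}=d(u)w(1).
\end{gather*}
Let $X(a)$ and $Y(a)$ be the fifth powers of lifts of $x(a/5)$ and
$y(a/5)$. They lift $x(a)$ and $y(a)$ and do not depend on any choice.
Since $R=5R$, the commutator pairings on $x(R)$ and $y(R)$ are trivial,
so $X,Y:R\to E$ are homomorphisms. Put
$$W(u):=X(u)Y(1/u)X(u),\qquad\text{so that}\qquad W(-u)=W(u)^{-1}.$$
Conjugation commutes with taking fifth powers. Therefore the following
formulas, in which $g$ is any lift of $d(u)$, follow from the same
formulas for matrices:
\begin{align}
gX(a)g^{-1}&=X(u^2a),& gY(a)g^{-1}&=Y(a/u^2),\label{dconj}\\
W(u)X(a)W(-u)&=Y(a/u^2),& W(u)Y(a)W(-u)&=X(u^2a).\label{wconj}
\end{align}
Conjugating $W(u)$ by itself gives $W(u)=Y(1/u)X(u)Y(1/u)$. We
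rearrange the two expressions for $W$, using $-u$ in the second:
\begin{equation}\label{swap}
\begin{aligned}
Y(1/u)&=X(-u)W(u)X(-u),\\
X(-u)&=Y(1/u)W(-u)Y(1/u).
\end{aligned}
\end{equation}

\begin{lemma}\label{sum}
If $u$, $v$ and $t=u+v$ are units of $R$, then
$$W(u)W(-t)W(v)=W(uv/t).$$
\end{lemma}

\begin{proof}
Put $m=uv/t$, so that $1/m=1/u+1/v$. By \eqref{swap} and \eqref{wconj},
\begin{align*}
Y(1/m)&=X(-u)W(u)\,X(-t)\,W(v)X(-v)\\
&=X(-u)W(u)\,Y(1/t)W(-t)Y(1/t)\,W(v)X(-v)\\
&=X(u^2/t-u)\,W(u)W(-t)W(v)\,X(v^2/t-v).
\end{align*}
Here $u^2/t-u=v^2/t-v=-m$. Now compare with
$Y(1/m)=X(-m)W(m)X(-m)$.
\end{proof}

\subsection{The diagonal matrices}
Let $T\subset E$ be the preimage of the diagonal subgroup
$d(R^\times)$.

\begin{lemma}\label{abelian}
The group $T$ is abelian.
\end{lemma}

\begin{proof}
Let $\{u,v\}\in A$ be the commutator of lifts of $d(u)$ and $d(v)$. If
$u+v=1$, then Lemma \ref{sum} gives
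$$W(u)W(-1)W(v)=W(uv)=W(v)W(-1)W(u).$$
So the lifts $W(u)W(-1)$ and $W(v)W(-1)$ commute, that is, $\{u,v\}=1$.
As $A$ has odd order, $-1$ pairs trivially with every unit. The three
identities \eqref{three} therefore yield
$$\{\xi,\delta\}=\{\xi,\epsilon\}^2=\{\epsilon,\delta\}^4=1.$$
Since $|A|=5$, the pairing is trivial on the generators in
\eqref{units}.
\end{proof}

\begin{lemma}\label{torus}
There is a homomorphism $D:R^\times\to E$ lifting $d$ such that
$D(t)W(u)=W(tu)$ and $W(u)D(t)=W(u/t)$ for all $t,u\in R^\times$.
\end{lemma}

\begin{proof}
By Lemma \ref{abelian}, the map $g\mapsto g\,W(1)gW(1)^{-1}$ is a
homomorphism $T\to A$. On $A$ it is squaring, which is bijective, so
its kernel maps isomorphically onto $d(R^\times)$. Let $D(t)$ be the
lift of $d(t)$ in this kernel. Then $D$ is a homomorphism, and since
$W(u)\in TW(1)$ we have
\begin{equation}\label{invert}
W(u)D(t)=D(t)^{-1}W(u).
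\end{equation}
It remains to prove that $W(u)=D(u)W(1)$.

By \eqref{dconj} and \eqref{invert},
$W(t^2u)=D(t)W(u)D(t)^{-1}=D(t^2)W(u)$. Apply Lemma \ref{sum} to
$\epsilon^2u+\delta^2u=-u$, and then move each factor $D$ to the left:
\begin{align*}
1&=W(\epsilon^2\delta^2u)\,W(\epsilon^2u)\,W(u)\,W(\delta^2u)\\
&=D(\epsilon^2\delta^2)D(\epsilon^{-2})D(\delta^{-2})\,W(u)^4=W(u)^4.
\end{align*}
This holds for every unit $u$, including $u=1$. Write
$W(u)=\alpha D(u)W(1)$ with $\alpha\in A$. By \eqref{invert} we have
$(D(u)W(1))^2=W(1)^2$. Taking fourth powers gives $\alpha^4=1$, so
$\alpha=1$.
\end{proof}

\subsection{The splitting}

\begin{proposition}\label{section}
There is a multiplicative map $s:S\to E$ such that $s(g)$ lifts $g$ for
every $g\in S$.
\end{proposition}

\begin{proof}
Each element of $B$ is uniquely of the form $d(t)x(a)$, and each
element of $S\setminus B$ is uniquely of the form $x(a)w(u)x(a')$.
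Define
$$
s(d(t)x(a)):=D(t)X(a),\qquad s(x(a)w(u)x(a')):=X(a)W(u)X(a').
$$
By \eqref{dconj} and Lemma \ref{torus}, multiplication on either side
by a factor $D$ or $X$ changes these normal forms in $E$ exactly as it
does in $G$. So $s(gg')=s(g)s(g')$ for $g,g'\in S$ if one of them lies
in $B$.

If neither lies in $B$, write $g=b\,w(1)x(a')$ and
$g'=x(a'')w(-1)\,b'$ with $b,b'\in B$, and put $a=a'+a''$. By
\eqref{wconj},
$$gg'=b\,y(a)\,b',\qquad s(g)s(g')=s(b)Y(a)s(b').$$
If $gg'\in S$, then $a$ is zero or a unit, and it suffices to check
that $Y(a)=s(y(a))$. This is trivial for $a=0$, and for a unit $a$ it
is the first formula of \eqref{swap} with $u=1/a$.
\end{proof}

\begin{corollary}\label{cor1}
$H_2(G;\mathbb F_5)=0$.
\end{corollary}

\begin{proof}
By Theorem \ref{presentation}, the map $s$ of Proposition \ref{section}
extends to a homomorphism $G\to E$. This is a section of $E\to G$,
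because $S$ generates $G$. Thus every central extension of $G$ by
$\mathbb Z/5$ splits, and
$\operatorname{Hom}(H_2(G;\mathbb F_5),\mathbb F_5)
\approx H^2(G;\mathbb F_5)=0$.
\end{proof}

\begin{corollary}\label{cor2}
The map $u\mapsto\operatorname{diag}(u,1)$ induces an isomorphism from
$H_2(R^\times;\mathbb F_5)\approx\mathbb F_5^4$ onto
$H_2(GL_2(R);\mathbb F_5)$.
\end{corollary}

\begin{proof}
Each element of $S$ is a product of matrices $x(a)$ and $y(a)$, and
these are fifth powers. So $H_1(G;\mathbb F_5)=0$. Together with
Corollary \ref{cor1}, the Lyndon--Hochschild--Serre spectral sequence
\cite{Brown}*{VII.6} of
$$1\to G\to GL_2(R)\xrightarrow{\det}R^\times\to1$$
shows that $\det$ induces an isomorphism on $H_2(-;\mathbb F_5)$. Hence
so does its section $u\mapsto\operatorname{diag}(u,1)$. By
\eqref{units} and the K\"unneth formula, $H_2(R^\times;\mathbb F_5)$
has dimension $1+2+1=4$.
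\end{proof}

\begin{bibdiv}
\begin{biblist}

\bib{AM}{article}{
 author={Abe, E.}, author={Morita, J.},
 title={Some Tits systems with affine Weyl groups in Chevalley groups
 over Dedekind domains},
 journal={J. Algebra}, volume={115}, date={1988}, pages={450--465}}

\bib{APRV}{article}{
 author={Amorim, P. H.}, author={Picinini, I. V.},
 author={Ramos, B. R.}, author={Verissimo, T.},
 title={The Schur multiplier of $SL_2$ and Dedekind zeta-functions over
 $S$-integers},
 date={2026}, note={arXiv:2609.28677}}

\bib{Anton99}{article}{
 author={Anton, M. F.},
 title={On a conjecture of Quillen at the prime $3$},
 journal={J. Pure Appl. Algebra}, volume={144}, date={1999},
 pages={1--20}}

\bib{Anton}{article}{
 author={Anton, M. F.},
 title={Homological symbols and the Quillen conjecture},
 date={2008}, note={arXiv:0804.3553}}

\bib{AR}{article}{
 author={Anton, M. F.}, author={Roberts, J.},
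 title={Unstable analogues of the Lichtenbaum--Quillen conjecture},
 date={2012}, note={arXiv:1211.1651}}

\bib{BH}{book}{
 author={Bridson, M. R.}, author={Haefliger, A.},
 title={Metric spaces of non-positive curvature},
 series={Grundlehren Math. Wiss.}, volume={319},
 publisher={Springer-Verlag}, date={1999}}

\bib{Brown}{book}{
 author={Brown, K. S.}, title={Cohomology of groups},
 series={Graduate Texts in Mathematics}, volume={87},
 publisher={Springer-Verlag}, date={1994}}

\bib{Cohn}{article}{
 author={Cohn, P. M.},
 title={On the structure of the $GL_2$ of a ring},
 journal={Inst. Hautes \'Etudes Sci. Publ. Math.}, volume={30},
 date={1966}, pages={5--53}}

\bib{Dwyer}{article}{
 author={Dwyer, W. G.},
 title={Exotic cohomology for $GL_n(\mathbb Z[1/2])$},
 journal={Proc. Amer. Math. Soc.}, volume={126}, date={1998},
 pages={2159--2167}}

\bib{HLS}{article}{
 author={Henn, H.-W.}, author={Lannes, J.}, author={Schwartz, L.},
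 title={Localizations of unstable $A$-modules and equivariant mod $p$
 cohomology},
 journal={Math. Ann.}, volume={301}, date={1995}, pages={23--68}}

\bib{HutchinsonS}{article}{
 author={Hutchinson, K.},
 title={The second homology of $SL_2$ of $S$-integers},
 date={2014}, note={arXiv:1412.0953}}

\bib{HutchinsonGE}{article}{
 author={Hutchinson, K.},
 title={$GE_2$-rings and a graph of unimodular rows},
 date={2021}, note={arXiv:2108.11241}}

\bib{Lenstra}{article}{
 author={Lenstra, H. W., Jr.},
 title={Euclid's algorithm in cyclotomic fields},
 journal={J. London Math. Soc. (2)}, volume={10}, date={1975},
 pages={457--465}}

\bib{Macbeath}{article}{
 author={Macbeath, A. M.},
 title={Groups of homeomorphisms of a simply connected space},
 journal={Ann. of Math. (2)}, volume={79}, date={1964},
 pages={473--488}}

\bib{Matsumoto}{article}{
 author={Matsumoto, H.},
 title={Sur les sous-groupes arithm\'etiques des groupes semi-simples
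 d\'eploy\'es},
 journal={Ann. Sci. \'Ecole Norm. Sup. (4)}, volume={2}, date={1969},
 pages={1--62}}

\bib{Moore}{article}{
 author={Moore, C. C.},
 title={Group extensions of $p$-adic and adelic linear groups},
 journal={Inst. Hautes \'Etudes Sci. Publ. Math.}, volume={35},
 date={1968}, pages={157--222}}

\bib{Quillen}{article}{
 author={Quillen, D.},
 title={The spectrum of an equivariant cohomology ring. I, II},
 journal={Ann. of Math. (2)}, volume={94}, date={1971},
 pages={549--602}}

\bib{Roberts}{article}{
 author={Roberts, J.},
 title={An algorithm for low dimensional group homology},
 date={2009}, note={arXiv:0901.2610}}

\bib{Steinberg}{book}{
 author={Steinberg, R.}, title={Lectures on Chevalley groups},
 publisher={Yale University}, date={1968}}

\bib{Swan}{article}{
 author={Swan, R. G.},
 title={Generators and relations for certain special linear groups},
 journal={Bull. Amer. Math. Soc.}, volume={74}, date={1968},
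 pages={576--581}}

\bib{Washington}{book}{
 author={Washington, L. C.}, title={Introduction to cyclotomic fields},
 series={Graduate Texts in Mathematics}, volume={83},
 publisher={Springer-Verlag}, date={1982}}

\bib{Yasaki}{article}{
 author={Yasaki, D.},
 title={Binary Hermitian forms over a cyclotomic field},
 date={2009}, note={arXiv:0901.3346}}

\end{biblist}
\end{bibdiv}
\end{document}
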